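# The Complexity of Optimal Iterative Multiuser Detection for Large Sparsely-Spread CDMA Systems: Fundamental Limits of Spatial Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial coupling allows belief propagation (BP) to match the individually-optimal (IO) receiver of a code-division multiple-access (CDMA) system up to the IO threshold $\beta_{\rm IO}$, but only as the chain length and the number of iterations diverge. This paper determines how much computation is unavoidable. The optimization covers all spreading profiles, including every coupling geometry, termination and power allocation, all prescribed update schedules, and all message-passing rules. At load $\beta_{\rm IO}-\delta$, the least number of updates per symbol that attains the IO error rate is $(1+o(1))c_*/\delta$, with an explicit constant $c_*$. With a tolerance $\varepsilon$ in bandwidth, energy and error rate, the least number of parallel iterations is of order $\ln(1+\delta/\sqrt\varepsilon)/[\delta(\delta+\varepsilon)]$. No profile succeeds just above $\beta_{\rm IO}$, and every profile that comes close has small cutwidth, so a spatial structure is necessary. The results hold in the large-sparse-system limit under two scalar conditions, which are proved for all sufficiently high signal-to-noise ratios.

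**Index Terms.** CDMA, spatial coupling, threshold saturation, belief propagation, density evolution, decoding complexity, converse.

## I. Introduction

The IO receiver minimizes the bit error rate (BER) of a CDMA system, at a cost exponential in the number of users [1]. Its performance under random spreading was predicted by Tanaka [2] and confirmed in [3], [4]. Receivers based on BP are far cheaper [5]–[7]. At high signal-to-noise ratio (SNR), however, they fail on an interval of loads where the IO receiver still succeeds.

Takeuchi, Tanaka and Kawabata [8] closed this interval by spatial coupling, an idea from coding theory [9]; see also [10], [11]. General proofs of this *threshold saturation* are given in [12], [13]. These theorems exhibit one design that succeeds in a limit of unbounded complexity. They leave open the tradeoff that motivates multiuser detection: what is the least computation with which *any* design attains the optimal performance?

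Work on the cost of coupling has treated particular families of designs. It includes the speed of the decoding wave [14], [15], the choice of seed [16], nonuniform kernels [17], windowed schedules [18], and bounded seeds in several dimensions [19]. The closest converse is due to Sason and Wiechman [20]. Following a conjecture of Khandekar and McEliece, they showed by an area argument that certain uncoupled codes on the erasure channel need a number of iterations inversely proportional to the gap to capacity. We know of no earlier converse that ranges over all coupling geometries.

The aim of this paper is to answer the question for randomly spread CDMA. There are three main conclusions.

1. The minimum number of updates per symbol is asymptotic to $c_*/\delta$. It is attained on a coupled chain by updating each symbol only when its signal-to-interference ratio (SIR) crosses prescribed levels.
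2. The minimum number of parallel iterations is determined up to constants, jointly in $\delta$ and $\varepsilon$. It is of order $\varepsilon^{-3/2}$ at the threshold and $\delta^{-2}\ln(1/\varepsilon)$ for very small $\varepsilon$. It is attained by chains with graded block sizes and loads. Conventional termination needs order $\varepsilon^{-2}$ at the threshold.
3. Coupling is necessary. Power allocation alone, or coupling along an expander, stays a fixed distance from optimality.

The converse writes the potential of an arbitrary design as an average of uncoupled potentials. The excess load and the tolerance then fix a budget, which must pay for every update and for the interface between detected and undetected symbols.

Several tools are borrowed. Potentials and spatial first integrals are standard in this subject [8], [12], [13]. Our resource identities extend the effective bandwidths of Tse and Hanly [21]. The length that defines $c_*$ is an analogue of thermodynamic length [22]. The interface estimate resembles the Modica–Mortola inequality [23].

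Sections II and III define the systems and receivers, and Section IV states the results. Section V proves the converses and Section VI gives the constructions. Section VII concludes.

### A. Notation

For a uniform symbol in $\{\pm1\}$ observed in Gaussian noise at SNR $s$, let $I(s)$ be the mutual information in nats, $\xi(s)$ the minimum mean-squared error (MSE), and $B(s)=Q(\sqrt s)$ the BER. The function $\xi$ is smooth on $[0,\infty)$, with $I'=\xi/2$ and $-1\le\xi'<0$ [24]. Put
$$m(s)=s\xi(s),\qquad g(\tau)=\tfrac12(\tau-1-\ln\tau),\qquad \Phi(E)=\sup_{s\ge0}\{I(s)-sE/2\}.$$
On $(0,1]$ we have $0\le\Phi\le\ln2$, $\Phi'=-\xi^{-1}/2$ and $\Phi''\ge1/2$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on the target SIR $s_*$ and on any subscript shown.

## II. System Model

A *profile* consists of finitely many user types $j$ and chip types $i$, with numbers $p_j>0$, $q_i>0$ and $w_{ij}\ge0$ such that $\sum_jp_j=1$. There are $p_jK$ users of type $j$ and $q_iK$ chips of type $i$, up to rounding. Each user sends one uniform symbol $b_k\in\{\pm1\}$.

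A chip of type $i$ and a user of type $j$ are joined independently with probability $rw_{ij}/(p_jq_iK)$. Each edge has an independent uniform gain $a_{lk}=\pm r^{-1/2}$. Chip $l$ receives
$$y_l=\sum_k a_{lk}b_k+n_l,\qquad n_l\sim\mathcal N(0,1),$$
with independent noise. The *bandwidth* is $\sum_iq_i$, the reciprocal of the load. The *energy* is $\sum_{ij}w_{ij}$, the average SNR. As in [8], the *large-sparse-system limit* takes $K\to\infty$ and then $r\to\infty$.

One type on each side gives the uncoupled system. A single chip type gives power allocation, and a band matrix $w$ gives the density evolution of [8]. We place no restriction on $w$ or on the number of types.

## III. Iterative Receivers

A *schedule* is a sequence $\mathcal S_1,\dots,\mathcal S_T$ of sets of user types, fixed before the data arrive. In round $t$, every user whose type lies in $\mathcal S_t$ is *updated*. It reads the received values of its chips and all messages left at those chips in earlier rounds. It then leaves a new message at each of them. Users know the signature matrix, and their computations and message sizes are unrestricted. Each user decides on its symbol at its last update.

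The number of *rounds* is $T$. The *work* is the average number of updates per symbol,
$$n=\sum_jp_j\,|\{t:j\in\mathcal S_t\}|.$$
The *flooding* schedule updates every type in every round, so it has $n=T$. Serial and windowed schedules are also included. A *design* is a profile together with a schedule.

## IV. Main Results

### A. Density Evolution Analysis

For vectors $E=(E_j)$ and $\tau=(\tau_i)$, define
$$\tau_i[E]=\Big(1+\frac1{q_i}\sum_jw_{ij}E_j\Big)^{-1},\qquad s_j[\tau]=\frac1{p_j}\sum_iw_{ij}\tau_i .\tag{1}$$
Density evolution (DE) starts from $s_j(0)=0$ and sets $E_j(t)=\xi(s_j(t))$, where
$$s_j(t)=\begin{cases}s_j[\tau[E(t-1)]],&j\in\mathcal S_t,\\ s_j(t-1),&j\notin\mathcal S_t.\end{cases}\tag{2}$$

**Proposition 1.** *In the large-sparse-system limit, BP has BER $\sum_jp_jB(s_j(T))$. No receiver with the same schedule has a smaller BER.*

*Proof:* See Appendix A. ∎

The recursion preserves order. Hence $E(t)$ is nonincreasing, flooding is at least as good as any schedule with as many rounds, and flooding converges to the largest fixed point.

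### B. Threshold Analysis

Fix a target SIR $s_*$, and write $E_*=\xi(s_*)$ and $m_*=m(s_*)$. The uncoupled system with load $\beta$ has $s_*$ as a fixed point precisely when its energy is
$$P=s_*/\theta,\qquad\text{where }\theta=1-\beta m_*\in(0,1).$$
We always tie $\beta$, $P$ and $\theta$ together in this way. Define
$$\varphi_\theta(e)=\frac{P}{1+\beta Pe}=\frac{s_*}{\theta+(1-\theta)e/E_*},\qquad V_\theta(E)=\Phi(E)+\frac{\ln(1+\beta PE)}{2\beta}.$$
Then $V_\theta'=(\varphi_\theta-\xi^{-1})/2$. The MSE of the uncoupled IO receiver is the global minimizer of $V_\theta$ [2]–[4], whereas uncoupled BP stops at the largest stationary point. This fact identifies our benchmark but is not used in the proofs.

We also need
$$\lambda=\frac{E_*\theta^2}{(1-\theta)^2},\qquad k(s)=s\big(\sqrt{\xi(s)}+\sqrt\lambda\big)^2,\qquad \mu=-\frac{k'(s_*)}{B'(s_*)},\qquad h_\theta=k+\mu B .$$

**Assumption 1.** There is $\theta_0\in(0,1)$ with the following properties.

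- (a) $V_{\theta_0}$ has exactly two global minimizers $E_*<E_b$ on $(0,1]$. Both have positive second derivative, and there is no stationary point above $E_b$.
- (b) $s_*$ is the unique minimizer of $h_{\theta_0}$ on $[0,\infty)$, and $h_{\theta_0}''(s_*)>0$.

Part (a) describes a first-order transition at $\beta_{\rm IO}=(1-\theta_0)/m_*$. It implies $\mu>0$, because both $V_\theta''(E_*)$ and $k'(s_*)$ have the sign of $E_*+(1-\theta)s_*\xi'(s_*)$. Part (b) says that equal powers are strictly the most economical way to sustain the target BER at a fixed point.

**Proposition 2.** *Assumption 1 holds for every sufficiently large $s_*$.*

*Proof:* See Appendix B. ∎

Assumption 1 is in force from now on. Put $\delta=\beta_{\rm IO}-\beta$, so that $\theta-\theta_0=m_*\delta$.

### C. Complexity

**Definition 1.** A design is *$(\delta,\varepsilon)$-optimal* if its bandwidth is at most $(1+\varepsilon)/\beta$, its energy is at most $(1+\varepsilon)P$, and its BER is at most $B(s_*)+\varepsilon$. Let $n(\delta,\varepsilon)$ and $T(\delta,\varepsilon)$ be the infima of the work and of the number of rounds over such designs.

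There are constants $\delta_0,\varepsilon_0>0$ such that the following theorems hold for $|\delta|\le\delta_0$ and $0<\varepsilon\le\varepsilon_0$.

**Theorem 1 (Threshold).** *If $\delta<-C\varepsilon$, no design is $(\delta,\varepsilon)$-optimal.*

**Theorem 2 (Work).** *Let $s_b=\xi^{-1}(E_b)$, and define*
$$\Lambda=\int_{s_b}^{s_*}\sqrt{-\xi'(s)}\,ds,\qquad c_*=\frac{\beta_{\rm IO}^2\,\Lambda^2}{4\,g(s_b/s_*)} .$$
*As $\delta,\varepsilon\downarrow0$,*
$$(1-o(1))\frac{c_*}{\delta+C\varepsilon}\le n(\delta,\varepsilon)\le(1+o(1))\frac{c_*}{\delta}+C\ln\frac1\varepsilon .$$
*In particular, $n(\delta,\varepsilon)\sim c_*/\delta$ whenever $\varepsilon/\delta\to0$ and $\delta\ln(1/\varepsilon)\to0$.*

**Theorem 3 (Rounds).** *For $\delta\ge0$,*
$$c\,\frac{\ln(1+\delta/\sqrt\varepsilon)}{\delta(\delta+\varepsilon)}\le T(\delta,\varepsilon)\le C\,\frac{\ln(1+\delta/\sqrt\varepsilon)}{\delta(\delta+\varepsilon)} ,$$
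*where the fraction is read as $\varepsilon^{-3/2}$ at $\delta=0$.*

**Theorem 4 (Necessity of coupling).** *Let $\delta\ge0$. The user and chip types of any $(\delta,\varepsilon)$-optimal design can be arranged in one linear order such that, for every initial segment, the weights $w_{ij}$ joining the segment to its complement sum to at most $C(\delta+\sqrt\varepsilon)$.*

Every edge at a given type crosses one of the two cuts adjacent to that type. So each type carries energy $O(\delta+\sqrt\varepsilon)$, and the profile is a long, thin structure. This excludes a single chip type, and it excludes profiles in which all balanced cuts are large.

## V. Converse

### A. Potential of an Arbitrary Design

Fix a $(\delta,\varepsilon)$-optimal design. By continuity of (2), we may assume that all $w_{ij}>0$, at the cost of doubling $\varepsilon$. Define
$$F(E,\tau)=\sum_jp_j\Phi(E_j)+\sum_iq_ig(\tau_i)+\frac12\sum_{ij}w_{ij}\tau_iE_j .$$
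For fixed $E$, the minimizer over $\tau$ is $\tau[E]$. For fixed $\tau$, the minimizer over $E_j$ is $\xi(s_j[\tau])$. Moving $E_j$ from $E$ to this minimizer $E'$ lowers $F$ by $p_j\mathfrak D(E,E')$, where
$$\mathfrak D(E,E')=\Phi(E)-\Phi(E')-\Phi'(E')(E-E')\ge\tfrac14(E-E')^2 .$$

Let $\hat E$ be the largest fixed point of DE, with $\hat\tau=\tau[\hat E]$ and $\hat s=s[\hat\tau]$. The numbers $\nu_{ij}=w_{ij}\hat\tau_i/\hat s_j$ form a probability distribution on pairs $(i,j)$, called *edges*, with user marginal $p$. Write $\langle\cdot\rangle$ for its mean, and $z=(\hat s_j,\hat\tau_i)$.

The fixed-point equations give $q_i=\sum_j\nu_{ij}m(\hat s_j)/(1-\hat\tau_i)$. Therefore
$$\sum_iq_i=\Big\langle\frac{m(\hat s)}{1-\hat\tau}\Big\rangle,\qquad\sum_{ij}w_{ij}=\Big\langle\frac{\hat s}{\hat\tau}\Big\rangle,\qquad \mathrm{BER}\ge\langle B(\hat s)\rangle,\tag{3}$$
and
$$F(E,\tau)=\langle U_z(E_j,\tau_i)\rangle,\qquad U_z(E,\tau)=\Phi(E)+\frac{m(\hat s)}{1-\hat\tau}g(\tau)+\frac{\hat s}{2\hat\tau}\tau E\ \ge0 .\tag{4}$$
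Thus each edge carries the potential of its own uncoupled system. The benchmark corresponds to $z_\theta=(s_*,\theta)$.

Let $d=|z-z_\theta|$. Call an edge *regular* if $d\le d_0$, for a small constant $d_0$, and *irregular* otherwise. Put
$$\mathcal L(z)=\frac{m(\hat s)}{1-\hat\tau}+\lambda\frac{\hat s}{\hat\tau}+\mu B(\hat s).$$

**Lemma 1.** *The quantities $\langle d^2\mathbf 1_{\rm reg}\rangle$, $\langle(1+\mathcal L)\mathbf 1_{\rm irr}\rangle$ and $|\langle(z-z_\theta)\mathbf 1_{\rm reg}\rangle|$ are all at most $C\varepsilon$.*

*Proof:* Completing the square gives
$$\mathcal L(z)=h_\theta(\hat s)+\hat s\left(\sqrt{\frac{\xi(\hat s)\hat\tau}{1-\hat\tau}}-\sqrt{\frac{\lambda(1-\hat\tau)}{\hat\tau}}\right)^2 .$$
The square vanishes at $z_\theta$. Assumption 1(b) persists for $\theta$ near $\theta_0$, since $h_\theta'(s_*)=0$ and $h_\theta(s)\ge\lambda s$. Hence $\mathcal L(z)-\mathcal L(z_\theta)$ is at least $cd^2$ on regular edges, and at least $c(1+\mathcal L(z))$ on irregular edges. By (3) its mean is at most $C\varepsilon$. This proves the first two bounds.

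Each of the three means in (3) exceeds its value at $z_\theta$ by at most $C\varepsilon$. Their positive combination $\langle\mathcal L\rangle$ is at least $\mathcal L(z_\theta)$. So each is within $C\varepsilon$ of its value at $z_\theta$.

Now expand $\hat s/\hat\tau$ and $B(\hat s)$ to first order on regular edges. The remainders and the irregular edges contribute $O(\varepsilon)$. The two gradients are linearly independent, which gives the third bound. ∎

### B. The Energy Budget

Let $E_b=E_b(\theta)$ now denote the local minimizer of $V_\theta$ that continues the one in Assumption 1. Put $\Delta=V_\theta(E_b)-V_\theta(E_*)$. Stationarity gives
$$\frac{d\Delta}{d\theta}=\frac12\int_{E_*}^{E_b}\partial_\theta\varphi_\theta(e)\,de=\frac{m_*\,g(\varphi_\theta(E_b)/s_*)}{(1-\theta)^2}.$$
Consequently
$$\Delta=(1+o(1))\,\frac{g(s_b/s_*)}{\beta_{\rm IO}^2}\,\delta\qquad(\delta\to0).\tag{5}$$

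The two wells of $U_{z_\theta}$ are $a_*=(E_*,\theta)$ and $a_b=(E_b,\tau_b)$, where $\tau_b=1/(1+\beta PE_b)$. Let $\rho(a)$ be the distance from $a$ to the nearer well. Fix a smooth nonincreasing function $\chi$ that equals $1$ on a neighborhood of $E_*$ and to its left, and equals $0$ on a neighborhood of $E_b$ and to its right.

**Lemma 2.** *For regular $z$ and $a=(E,\tau)\in(0,1]^2$,*
$$U_z(a)-U_z(a_b)\ge c\rho(a)^2-C(|\delta|+d)\chi(E)-Cd^2 .$$

*Proof:* We have $U_{z_\theta}(E,\tau)=V_\theta(E)+g(\tau(1+\beta PE))/\beta$. Assumption 1(a) therefore gives the claim for $z=z_\theta$.

If $\tau$ is below a suitable constant, then $U_z(a)\ge cg(\tau)\ge U_z(a_b)+1$ and the claim is immediate. Otherwise, replacing $z_\theta$ by $z$ changes the left side by at most $Cd|a-a_b|\le Cd(\rho+\chi)$. The term $Cd\rho$ is absorbed into $\frac c2\rho^2+Cd^2$. ∎

We follow an auxiliary trajectory that skips the initial transient. Set $E_j^0=\max(E_b,\hat E_j)$ and $\tau^t=\tau[E^t]$. For $j\in\mathcal S_{t+1}$, let
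$$E_j^{t+1}=\min\{E_j^t,\xi(s_j[\tau^t])\},$$
and leave the other types unchanged. Continue with flooding after round $T$. By induction $\hat E\le E^t\le E(t)$, so $E^t$ decreases to $\hat E$. Define
$$v_t=\langle\chi(E_j^t)\rangle,\qquad\Sigma_t=\langle\rho(E_j^t,\tau_i^t)^2\rangle,\qquad D_t=\sum_{u<t}\sum_jp_j\mathfrak D(E_j^u,E_j^{u+1}).$$
These measure the detected fraction, the size of the interface, and the accumulated dissipation. The sequence $v_t$ is nondecreasing, with $v_0=0$.

**Lemma 3.** *For all $t\ge0$,*
$$D_t\le\Delta+C\varepsilon,\tag{6}$$
$$\Sigma_t+D_t\le C\big(|\delta|v_t+\sqrt{\varepsilon v_t}+\varepsilon\big).\tag{7}$$
*For each $\alpha>0$, all but a fraction $C_\alpha\varepsilon$ of the users have $E_j^0=E_b$ and $E_j^T\le E_*+\alpha$.*

*Proof:* Write $F_t=F(E^t,\tau^t)$. Then $F_t$ is nonincreasing, it tends to $F(\hat E,\hat\tau)$, and $D_t\le F_0-F_t$.

Regular edges have $E_j^0=E_b$. Using the constant trial vector $\tau_b$ and Lemma 1, we obtain
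$$F_0\le\langle U_z(a_b)\mathbf 1_{\rm reg}\rangle+C\varepsilon .$$
Also $F_t\ge\langle U_z(E_j^t,\tau_i^t)\mathbf 1_{\rm reg}\rangle$, since $U_z\ge0$. Lemma 2, Lemma 1 and the Cauchy–Schwarz inequality now give (7).

Letting $t\to\infty$ gives
$$F_0-F(\hat E,\hat\tau)\le\big\langle[U_z(a_b)-U_z(\xi(\hat s),\hat\tau)]\mathbf 1_{\rm reg}\big\rangle+C\varepsilon .$$
The bracket is smooth in $z$ and equals $\Delta$ at $z_\theta$. By Lemma 1, both the linear and the quadratic terms of its expansion have mean $O(\varepsilon)$. This proves (6).

Finally, the nonnegative numbers $B(s_j(T))-B(\hat s_j)$ have mean at most $C\varepsilon$, because $\langle B(\hat s)\rangle\ge B(s_*)-C\varepsilon$. Markov's inequality and Lemma 1 give the last assertion. ∎

### C. Proofs of the Converse Statements

*Proof of Theorem 1:* Take $t=0$ in (6) and use (5). ∎

*Proof of the lower bound in Theorem 2:* Put $l(E)=\int_E^{E_b}\sqrt{2\Phi''}$. Substituting $E=\xi(s)$ shows that $l(E_*)\to\Lambda$ as $\delta\to0$. Fix a small $\alpha>0$. Taylor's formula and compactness give
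$$\mathfrak D(E,E')\ge\min\Big\{\frac{1-\alpha}4\,[l(E')-l(E)]^2,\ c_\alpha\Big\},\qquad E_*\le E'\le E\le E_b .$$
Lowering $E'$ only increases $\mathfrak D(E,E')$, so overshooting the target does not help.

Let $G_\alpha=(1-\alpha)\,l(E_*+\alpha)^2/4$. By Cauchy–Schwarz, a user that passes from $E_b$ to $E_*+\alpha$ in $n_j$ updates dissipates at least
$$\min\{G_\alpha/n_j,\ c_\alpha\}\ge\frac{G_\alpha}{n_j+C_\alpha}.$$
Lemma 3 and Jensen's inequality give
$$\Delta+C\varepsilon\ge\frac{(1-C_\alpha\varepsilon)^2\,G_\alpha}{n+C_\alpha}.$$
Apply (5), let $\delta,\varepsilon\to0$, and then let $\alpha\to0$. ∎

*Proof of the lower bound in Theorem 3:* Since $|\chi'(E)|\le C\rho(E,\tau)$ for all $\tau$, Taylor's formula gives
$$v_{t+1}-v_t\le C\sqrt{\Sigma_t(D_{t+1}-D_t)}+C(D_{t+1}-D_t).\tag{8}$$
Write $R(v)=\delta v+\sqrt{\varepsilon v}+\varepsilon$. For $t<t'$ and $v=v_{t'}$, summing (8) and using (7) yields
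$$v-v_t\le C\sqrt{(t'-t)R(v)D_{t'}}+CD_{t'},\qquad D_{t'}\le C\min\{R(v),\delta+\varepsilon\}.$$
Choose $C_0$ large and $\delta_0$ small. If $v\ge C_0\varepsilon$ and $v_t\le v/2$, the term $CD_{t'}$ is at most $v/4$. Hence
$$t'-t\ge\frac{c\,v^2}{R(v)\min\{R(v),\delta+\varepsilon\}}>1 .\tag{9}$$

Lemma 3 gives $v_T\ge1/2$. Taking $t=0$ and $t'=T$ in (9), we get
$$T\ge\frac{c}{(\delta+\sqrt\varepsilon)(\delta+\varepsilon)} .$$
This is the required bound when $\delta^2\le8\varepsilon$.

Suppose $\delta^2>8\varepsilon$. Set $t_0=T$, and let $t_{k+1}$ be the last time with $v_t\le v_{t_k}/2$. While $v_{t_k}\ge\varepsilon/\delta^2$, we have $R(v_{t_k})\le3\delta v_{t_k}$, so (9) gives $t_k-t_{k+1}\ge c/\delta^2$. By (9), a single round cannot double $v_t$ in this range, so $v_{t_{k+1}}>v_{t_k}/4$. There are thus at least $c\ln(\delta^2/\varepsilon)$ such stages, and $T\ge c\delta^{-2}\ln(\delta^2/\varepsilon)$. ∎

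*Proof of Theorem 4:* Let $X_t$ contain the user types with $E_j^t<(E_*+E_b)/2$ and the chip types with $\tau_i^t>(\theta+\tau_b)/2$. These sets increase with $t$. Order the types by their time of entry, and put last those that never enter.

An edge with exactly one end in $X_t$ has $\rho\ge c$ at time $t$. An edge with both ends in $X_{t+1}\setminus X_t$ has $\rho\ge c$ at time $t$ or $t+1$, or else $E_j^t-E_j^{t+1}\ge c$. By (7), each of these two classes has $\nu$-mass at most $C(\delta+\sqrt\varepsilon)$. No edge has both ends in $X_0$, and edges whose user never enters are irregular.

An edge crossing a given cut of the order is therefore irregular, or belongs to one of at most three such classes. Finally, $w_{ij}\le C\nu_{ij}$ on regular edges, and the irregular edges carry energy $O(\varepsilon)$. ∎

**Remark 1 (Conventional termination).** Suppose every user has energy $P$, and every chip receives power $\beta P$, except for a chip mass $\varrho$ that receives less. Then $F\ge\sum_{ij}(w_{ij}/P)U_{z_\theta}(E_j,\tau_i)$, with equality up to $C\varrho$ at the constant state $a_b$. For $\delta\ge0$, starting from $E^0=E_b$ and averaging with $w/P$ gives $\Sigma_t+D_t\le C(\delta+\varrho)$.

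Reaching the target BER requires $v_T\ge c$, so (8) yields $T\ge c(\delta+\varrho)^{-2}$ for small $\delta+\varrho$. Consider the chain of [8], with its initial load a fixed fraction of its bulk load $\beta\le\beta_{\rm IO}$. It is $(0,\varepsilon)$-optimal only if $\delta+\varrho=O(\varepsilon)$. It therefore needs at least $c\varepsilon^{-2}$ rounds.

## VI. Optimal Designs

### A. A Chain with Exponential Coupling

Let $A$ be a smooth positive probability density on $[0,L]$ whose growth rate $\kappa=A'/A$ satisfies $|\kappa|\le1/2$. Let $\vartheta:[0,L]\to(0,1)$ be continuous. Let $M$ be the measure $(1-\kappa)A\,dx$ together with an atom of mass $A(L)$ at $L$. Its total mass is $1+A(0)$.

Define a continuum profile by
$$p(du)=A(u)\,du,\qquad q(dx)=\frac{m_*M(dx)}{1-\vartheta(x)},\qquad w(dx,du)=\frac{s_*}{\vartheta(x)}e^{-(x-u)}\mathbf 1_{\{u\le x\}}\,du\,M(dx).$$
Its resources satisfy
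$$\text{bandwidth}=m_*\int\frac{dM}{1-\vartheta},\qquad\text{energy}\le s_*\int\frac{dM}{\vartheta}.\tag{10}$$

For an MSE profile $E$, put $e(x)=\int_0^xe^{-(x-u)}E(u)\,du$. Then (1) becomes
$$s(u)=\frac1{A(u)}\int_{[u,L]}e^{-(x-u)}\varphi_{\vartheta(x)}(e(x))\,M(dx).$$
Thus a flooding round solves
$$e'=E-e,\quad e(0)=0;\qquad s'=(1-\kappa)\big(s-\varphi_\vartheta(e)\big),\quad s(L)=\varphi_{\vartheta(L)}(e(L)),\tag{11}$$
and replaces $E$ by $\xi(s)$. Integrating factors give two comparison rules.

- **(C1)** If $\tilde e(0)\ge0$ and $\tilde e'\ge E-\tilde e$, then $e\le\tilde e$.
- **(C2)** If $e\le\tilde e$, $\tilde s(L)\le\varphi_{\vartheta(L)}(\tilde e(L))$ and $\tilde s'\ge(1-\kappa)(\tilde s-\varphi_\vartheta(\tilde e))$, then $s\ge\tilde s$.

To obtain a finite profile, cut $[0,L]$ into cells and integrate $p,q,w$ over them. This preserves bandwidth and energy. Each map in (1) is then the continuum map, applied to step functions, with its sum averaged over a cell. The continuum iterates are continuous. By induction, any fixed number of rounds is therefore approximated uniformly as the mesh tends to zero. The same holds with any Lipschitz function in place of $\xi$.

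### B. Upper Bound in Theorem 2

Take $A=1/L$, $L=1/\varepsilon$ and $\vartheta=\theta$, and write $\varphi=\varphi_\theta$. By (10), the bandwidth and energy constraints hold.

Choose levels $0=\sigma_0<\dots<\sigma_N<s_*$. Update a type whenever its available SIR $s_j[\tau[E]]$ has reached a new level. This schedule is computed from DE, and it updates each type at most $N$ times.

Let $\xi_N(s)=\xi(\sigma_k)$, where $\sigma_k$ is the largest level not exceeding $s$, and put $\xi_N=1$ for $s<0$. Let $\tilde\xi(s)$ be the average of $\xi_N$ over $[s-u_0,s]$, where $u_0=\delta^2$. Since $\tilde\xi\ge\xi_N$, our schedule is at least as good as flooding with $\tilde\xi$ in place of $\xi$. Define
$$\tilde H(e,s)=\int_0^s\tilde\xi-es+\int_0^e\varphi,\qquad\tilde G(e)=\tilde H(e,\varphi(e)).$$
Let $H$ and $G$ be the same functions formed with $\xi$. Note that $\tilde G'(e)=|\varphi'(e)|\,[e-\tilde\xi(\varphi(e))]$.

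**Lemma 4.** *Suppose $e^\circ=\tilde\xi(\varphi(e^\circ))$ and $\tilde G(e)>\tilde G(e^\circ)$ for all $e\in(e^\circ,1]$. Then the limit of flooding with $\tilde\xi$ satisfies $s\ge\varphi(e^\circ)$ on $[0,L]$.*

*Proof:* The monotone limit solves (11) with $\kappa=0$ and $E=\tilde\xi(s)$. Hence $\tilde H(e(x),s(x))$ is constant in $x$.

Suppose $\min s<\varphi(e^\circ)$. The minimum is not at $x=0$, where we would have $s'=s-\varphi(0)<0$. So at the minimum $s=\varphi(e_1)$, where $e_1>e^\circ$ is the value of $e$ there. The constant therefore equals $\tilde G(e_1)$.

Since $e(0)=0$, the function $e$ takes the value $e^\circ$ somewhere. The constant is thus at most $\max_s\tilde H(e^\circ,s)=\tilde G(e^\circ)$, a contradiction. ∎

Fix a small $\alpha>0$, and put $\Lambda_\alpha=\int_{s_b-\alpha}^{s_*}\sqrt{-\xi'}$. Take $\sigma_N=s_*-\delta^{2/3}$. Divide $[s_b-\alpha,\sigma_N]$ into
$$N_1=\Big\lceil\frac{(1+\alpha)\Lambda_\alpha^2}{4\Delta}\Big\rceil$$
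intervals that have equal length in the metric $\sqrt{-\xi'(s)}\,ds$. Their widths are $O(\delta)$.

Let $e^\circ=\xi(\sigma_N)$. The map $\varphi\circ\xi$ contracts near $s_*$, so $\varphi(e^\circ)\ge\sigma_N+c\delta^{2/3}$. Hence $e^\circ=\tilde\xi(\varphi(e^\circ))$ for small $\delta$. Summing the triangular areas between $\xi_N$ and $\xi$ gives
$$\int_{s_b-\alpha}^{\varphi(e^\circ)}(\tilde\xi-\xi)\le(1+o(1))\frac{\Lambda_\alpha^2}{2N_1}+O(\delta^{4/3})\le\frac{2\Delta}{1+\alpha}(1+o(1)).\tag{12}$$
Moreover,
$$\tilde G(e)-\tilde G(e^\circ)=G(e)-G(e^\circ)-\int_{\varphi(e)}^{\varphi(e^\circ)}(\tilde\xi-\xi).$$

Because $H(\cdot,\varphi(e))$ is maximized at $e$, we have $G(e)\ge2V_\theta(\xi(\varphi(e)))$, with equality at fixed points. Also $G(e^\circ)=G(E_*)+O(\delta^{4/3})$. We check the hypothesis of Lemma 4 in three ranges of $e>e^\circ$.

1. *In a fixed small neighborhood of $E_*$.* If $\varphi(e)\ge\sigma_N+u_0$, then $\tilde\xi(\varphi(e))=e^\circ<e$. Otherwise $\tilde\xi(\varphi(e))\le\xi(\varphi(e))+C\delta$, while $e-\xi(\varphi(e))\ge c\delta^{2/3}$. In both cases $\tilde G'>0$.
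2. *Outside that neighborhood, with $\varphi(e)\ge s_b-\alpha$.* By Assumption 1(a), the least value of $G$ here is attained at $E_b$. So $G(e)-G(e^\circ)\ge2\Delta-O(\delta^{4/3})$, which exceeds (12) for small $\delta$.
3. *Where $\varphi(e)<s_b-\alpha$.* Here $G(e)-G(e^\circ)\ge c_\alpha$. Place $C_\alpha$ equally spaced levels in $[0,s_b-\alpha]$, enough to make the excess area on that interval less than $c_\alpha/2$.

The convergence in Lemma 4 is uniform by Dini's theorem. For a fine enough discretization, every type therefore passes $\sigma_N$ after finitely many rounds.

Now switch to flooding. Every user has energy $P$ and every chip receives power at most $\beta P$. So each round takes $\max_jE_j$ to at most $\xi(\varphi(\max_jE_j))$. After $C\ln(1/\varepsilon)$ rounds, the BER is at most $B(s_*)+\varepsilon$.

The total work is at most $N_1+C_\alpha+C\ln(1/\varepsilon)$. Apply (5) and let $\alpha\to0$ after $\delta\to0$. ∎

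### C. Upper Bound in Theorem 3

A detection front needs a lower load where the chain widens, and tolerates a higher load where it narrows. We grade the load so that these effects cancel to first order. The next lemma identifies the load at which a front stands still.

**Lemma 5.** *For $|\kappa|\le\kappa_1$, with $\kappa_1>0$ small, there are smooth functions $\Theta(\kappa)$ and $S(e,\kappa)$, the latter defined for $E_*\le e\le E_b(\Theta(\kappa))$, with these properties:*

- *$\Theta(0)=\theta_0$.*
- *$0<S\le\varphi_\Theta(e)$, with equality at both endpoints.*
- *$\xi(S)-e$ is positive inside the interval and has simple zeros at the endpoints.*
- *$\partial_eS\cdot(\xi(S)-e)=(1-\kappa)(S-\varphi_\Theta(e))$.*

*Proof:* See Appendix C. ∎

**Lemma 6.** *There is a constant $\Gamma$ with the following property. Let $\omega>0$ and $\eta(x)=\omega+|\kappa'(x)|$. Suppose that $\sup\eta$ is below a small constant, and that*
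$$|\kappa|\le\kappa_1,\qquad|\kappa''|\le|\kappa'|,\qquad\vartheta\ge\Theta(\kappa)+\Gamma\eta .$$
*Then flooding gives $s\ge s_*-\varepsilon$ on $[0,L]$ within $C(L+\ln(1/\varepsilon))/\omega$ rounds.*

*Proof:* Let $W(\kappa)=E_b(\Theta(\kappa))-E_*$, and fix $Z$ with $E_*+ZW\ge1$ for all $\kappa$. For $\zeta\in[0,Z]$, put $\mathbf e=E_*+\zeta W$ and
$$(\mathbf s,f)=\begin{cases}\big(S(\mathbf e,\kappa),\ [\xi(S(\mathbf e,\kappa))-\mathbf e]/W\big),&\zeta\le1,\\ \big(\varphi_{\Theta(\kappa)}(\mathbf e),\ 0\big),&\zeta\ge1.\end{cases}$$
Then $0\le f\le C\zeta$ and $|\partial_\kappa\mathbf e|+|\partial_\kappa\mathbf s|\le C\zeta$. For $\zeta\ge1$ we have $\xi(\mathbf s)\le\mathbf e$, because $E_b$ is the largest fixed point.

Let $\zeta(x)$ solve $\zeta'=f(\zeta,\kappa(x))$ with $\zeta(0)\in(0,Z]$. It either stays in $(0,1)$ or is constant. Write $e_\zeta(x)$ and $s_\zeta(x)$ for $\mathbf e$ and $\mathbf s$ along this solution. Lemma 5 gives $s_\zeta\le\varphi_\Theta(e_\zeta)$ and
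$$e_\zeta'\ge\xi(s_\zeta)-e_\zeta-C\eta\zeta,\qquad s_\zeta'\ge(1-\kappa)\big(s_\zeta-\varphi_\Theta(e_\zeta)\big)-C\eta\zeta .$$
We also have $|(\eta\zeta)'|\le C\eta\zeta$. Since $\partial_\theta\varphi_\theta(e)\ge c(e-E_*)$ on the range in question,
$$\varphi_\vartheta(e_\zeta)\ge\varphi_\Theta(e_\zeta)+c\Gamma\eta\zeta .$$

Suppose $e\le e_\zeta$ in some round. For any constant $\Gamma'$, the function $\tilde s=s_\zeta+\Gamma'\eta\zeta$ satisfies (C2) once $\Gamma$ is large compared with $\Gamma'$. The next MSE profile is then at most $\xi(s_\zeta)-c\Gamma'\eta\zeta$. Fix $\Gamma'$ large. Since $\omega\le\eta$, the function $\tilde e=e_\zeta-\omega\zeta W$ satisfies (C1) for this next profile. Thus
$$s\ge s_\zeta\ \text{ in this round},\qquad e\le E_*+(1-\omega)\zeta W\ \text{ in the next}.\tag{13}$$

We now compare neighboring solutions. On $(0,1)$ we have $\zeta\,\partial_\zeta(f/\zeta)\le Cf$. Indeed, near $0$ the left side is $O(\zeta)$ and $f\ge c\zeta$. Near $1$ the left side is negative, and in between $f\ge c$. Hence, for $\zeta(0)<1$,
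$$\frac{\partial\ln\zeta(x)}{\partial\ln\zeta(0)}=\exp\int_0^x\zeta\,\partial_\zeta(f/\zeta)\le\exp\Big(C\int_0^x\zeta'\Big)\le C .$$
For $\zeta(0)\ge1$ the derivative is $1$. So the solution started from $e^{-c\omega}\zeta(0)$ is everywhere at least $(1-\omega)\zeta$.

Initially $e\le e_\zeta$ holds with $\zeta\equiv Z$. By (13) and induction, it holds after $t$ rounds with $\zeta(0)=Ze^{-c\omega t}$. Finally, $\zeta(x)\le\zeta(0)e^{CL}$ and $s_\zeta\ge s_*-C\zeta$. ∎

It remains to choose $A$ and $\vartheta$. Let $\gamma=c_1\delta$, where $c_1$ is a small constant, and let $x_0$ be a large constant. Take
$$A\propto\sin^2\!\big(\pi\sqrt\varepsilon\,(x+x_0)\big),\quad L=\varepsilon^{-1/2}-2x_0\qquad\text{if }\gamma<2\sqrt\varepsilon,$$
$$A\propto\sinh^2\!\big(\gamma(x+x_0)\big),\quad L=\gamma^{-1}\ln(\gamma^2/\varepsilon)\qquad\text{if }\gamma\ge2\sqrt\varepsilon .$$
In both cases $\kappa'$ is a constant multiple of $1/A$, so $\kappa''=-\kappa\kappa'$. Also $|\kappa|\le2\gamma+2/x_0$ and $|\kappa'|\le5/x_0^2$.

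Let $\bar\kappa$ be the average of $\kappa$ under $M$. We claim that
$$A(0)+\int\big[(\kappa-\bar\kappa)^2+|\kappa'|\big]dM\le C\varepsilon,\qquad|\bar\kappa|\le C'\gamma+C\varepsilon,\tag{14}$$
where $C'$ is an absolute constant.

- In the first case, $A\kappa^2$, $A|\kappa'|$, $A(0)$ and $A(L)$ are all $O(\varepsilon^{3/2})$. Moreover $\int\kappa A\,dx=A(L)-A(0)$. This gives (14), with $\bar\kappa=O(\varepsilon)$.
- In the second case, the normalizing constant $N_A$ of $A$ is at least an absolute multiple of $e^{2\gamma L}/\gamma$. We have $A(\kappa-2\gamma)^2=4\gamma^2e^{-2\gamma(x+x_0)}/N_A$ and $A|\kappa'|=2\gamma^2/N_A$. Integrating, and using $\gamma^2e^{-\gamma L}=\varepsilon$ and $\sqrt\varepsilon\le\gamma$, gives (14).

Now set
$$\vartheta=\theta+\Theta'(0)(\kappa-\bar\kappa)+\Gamma_1\big[(\kappa-\bar\kappa)^2+|\kappa'|\big]+\Gamma_2\varepsilon .$$
Taylor's formula gives
$$\Theta(\kappa)\le\theta_0+\Theta'(0)\kappa+C(\kappa-\bar\kappa)^2+C\bar\kappa^2 .$$
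Choose $\Gamma_1$ large and $c_1$ small, then $x_0$ large, then $\Gamma_2$ large, and finally $\delta_0,\varepsilon_0$ small. Since $\theta-\theta_0=m_*\delta$, we get
$$\vartheta\ge\Theta(\kappa)+\Gamma|\kappa'|+m_*\delta/2+\varepsilon ,$$
and $\vartheta$ stays in a fixed compact subinterval of $(0,1)$. Lemma 6 therefore applies with $\omega=(m_*\delta/2+\varepsilon)/\Gamma$.

The linear term of $\vartheta-\theta$ has mean zero under $M$. By (14), both $\int(\vartheta-\theta)\,dM$ and $\int(\vartheta-\theta)^2dM$ are $O(\varepsilon)$. Expanding (10) shows that bandwidth and energy exceed $1/\beta$ and $P$ by $O(\varepsilon)$.

After discretization, the design is $(\delta,C\varepsilon)$-optimal. Both $L$ and $\ln(1/\varepsilon)$ are $O(\delta^{-1}\ln(1+\delta/\sqrt\varepsilon))$. Lemma 6 then gives the stated number of rounds. Replacing $\varepsilon$ by $\varepsilon/C$ completes the proof. ∎

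## VII. Conclusions

We have determined the cost of optimal iterative multiuser detection near the IO threshold, over all spreading profiles. The work per symbol is known with its exact constant, and the number of rounds up to constant factors. A spatial structure is necessary. The conventional termination is not optimal: at the threshold, a tapered chain of length $L$ with a graded load loses only $O(L^{-2})$.

The results concern the large-sparse-system limit, independently drawn signature entries, and schedules that do not depend on the data. Assumption 1 is proved for high SNR, without an explicit numerical range. Finite systems, data-dependent schedules, and the constant in Theorem 3 remain open.

## Appendix A. Proof of Proposition 1

The argument follows [6]–[8]. As $K\to\infty$, the neighborhood of a user converges to a multitype Poisson tree. A user of type $j$ has on average $rw_{ij}/p_j$ chips of type $i$. Such a chip has on average $rw_{ij'}/q_i$ further users of type $j'$.

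A user's decision can depend only on chips reached by a path whose update times decrease. On the tree, BP with the given schedule computes the posterior given exactly those chips. It is therefore optimal.

We show by induction on $t$ that, as $r\to\infty$, the log-likelihood ratio of a type-$j$ user with symbol $b$ converges in law to $\mathcal N(2s_j(t)b,4s_j(t))$. Take $b=1$ and $j\in\mathcal S_t$.

A chip of type $i$ receives $a+Y$, where $|a|=r^{-1/2}$ and $Y$ is interference plus noise. Condition on the observations below this chip, and let $f$ be the density of $Y$. The interference is a sum of independent terms of size $r^{-1/2}$. By induction and the law of large numbers, its variance tends in probability to $\sum_{j'}w_{ij'}E_{j'}(t-1)/q_i$. The centered interference is thus asymptotically Gaussian.

Since $f$ is a Gaussian convolution, the centered density and its derivative converge pointwise. The score $f'/f$ has fourth moment at most $3$. Hence the Fisher information $J\le1$ of $f$ tends in probability to $\tau_i[E(t-1)]$.

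Up to signs and constants, the first three derivatives of $\ln f$ are conditional cumulants of the noise given $Y$. All their moments are therefore uniformly bounded. This remains true after a shift $|u|\le2$, because data processing gives $\mathbb E[(f(Y+u)/f(Y))^2]\le e^{u^2}$.

By Taylor's formula, the chip's contribution $\ln f(Y)-\ln f(Y+2a)$ has mean $2a^2J+O(|a|^3)$, second moment $4a^2J+O(|a|^3)$, and third absolute moment $O(|a|^3)$. The central limit theorem for the Poisson sum over chips completes the induction. ∎

## Appendix B. Proof of Proposition 2

The formula
$$\xi(s)=\frac{e^{-s/2}}{\sqrt{2\pi s}}\int\operatorname{sech}(u)\,e^{-u^2/(2s)}\,du$$
shows that $\xi'/\xi\to-1/2$ and $\xi''/\xi\to1/4$ as $s\to\infty$. So there is $s_2$ such that $m$ and $s\sqrt\xi$ have positive second derivatives on $[s_2,\infty)$. Choose $s_1\in(0,s_2)$ with $m'\ge1/2$ on $[0,s_1]$. Choose $\beta_1$ with $\beta_1m>1$ on $[s_1,s_2]$. We consider $\beta\in[\beta_1,\ln s_*]$ and let $s_*\to\infty$.

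*Part (a).* A point $E=\xi(s)$ is stationary for $V_\theta$ exactly when $\psi(s):=s/P+\beta m(s)=1$. It is a nondegenerate local minimum exactly when $\psi'(s)>0$.

There is one root in $(0,s_1)$, where $\psi'>0$, and none in $[s_1,s_2]$. On $[s_2,\infty)$ the function $\psi$ is strictly convex, with $\psi(s_2)>1$ and $\psi(s_*)=1$. Also $\psi'(s_*)>0$, because $1/P\sim1/s_*$ while $\beta m'(s_*)$ is exponentially small. So there is exactly one more root, and it lies below $s_*$.

Thus $V_\theta$ has exactly two local minima, $E_*$ and $E_b>\xi(s_1)$. Both are nondegenerate, and $E_b$ is the largest stationary point.

We have $V_\theta(E_*)\to\ln2$ uniformly in $\beta$. At $\beta=\beta_1$,
$$V_\theta(E_b)\ge\frac{\ln(1+\beta_1P\xi(s_1))}{2\beta_1}\to\infty .$$
At $\beta=\ln s_*$, we have $V_\theta(E_b)\le V_\theta(1)\to1/2<\ln2$. By continuity, the two minima have equal height at some intermediate load.

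*Part (b).* At that load, $\lambda=\theta_0^2/(\beta^2s_*^2E_*)\to\infty$ and $k'(s_*)\sim\lambda$. Since $B'(s_*)\to0$, it follows that $\mu/\lambda\to\infty$. Now
$$h_{\theta_0}''=\mu B''+m''+2\sqrt\lambda\,(s\sqrt\xi)'',\qquad B''(s)=\frac{e^{-s/2}\,(s^{-1/2}+s^{-3/2})}{4\sqrt{2\pi}} .$$
On $[s_2,\infty)$ all three terms are positive. On $(0,s_2]$ the first is at least $c\mu$ and the others are $O(\sqrt\lambda)$, with constants independent of $s_*$. Hence $h_{\theta_0}''>0$ on $(0,\infty)$, and $h_{\theta_0}'(s_*)=0$ by the definition of $\mu$. ∎

## Appendix C. Proof of Lemma 5

Consider the planar system
$$e'=\xi(s)-e,\qquad s'=(1-\kappa)(s-\varphi_\theta(e)).$$
It has equilibria above $E_*$ and $E_b(\theta)$. At both, $0<\xi'\varphi_\theta'<1$ by Assumption 1(a). For $\kappa=0$ they are saddles with eigenvalues $\lambda_\pm=\pm(1-\xi'\varphi_\theta')^{1/2}$. The eigenvectors have finite negative slopes $(1+\lambda_\pm)/\xi'$.

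For $\kappa=0$, the function $H$ of Section VI-B is conserved. It is strictly concave in $s$, with maximum $2V_\theta(e)$ at $s=\xi^{-1}(e)$. Take $\theta=\theta_0$, and let $H_*$ be its common value at the two saddles. For $E_*<e<E_b$,
$$H(e,0)<H_*,\qquad H(e,\xi^{-1}(e))>H_*,\qquad H(e,\varphi_{\theta_0}(e))=G(e)>H_* .$$
So the smaller solution $S_0(e)$ of $H=H_*$ is positive and lies below both $\xi^{-1}(e)$ and $\varphi_{\theta_0}(e)$. Its graph is an orbit from the first saddle to the second, along which $e'>0$ and $s'<0$.

Invariant manifolds of a hyperbolic equilibrium of a smooth vector field are smooth and depend smoothly on parameters [25]. Fix $e_1\in(E_*,E_b)$. For $(\kappa,\theta)$ near $(0,\theta_0)$, the unstable manifold of the first saddle is a smooth graph over $[E_*,e_1]$. The stable manifold of the second is a smooth graph over $[e_1,E_b(\theta)]$.

At $\kappa=0$, the values of $H$ on the two graphs differ by $2\Delta$. Since $d\Delta/d\theta>0$ and $\partial_sH>0$ at $(e_1,S_0(e_1))$, the gap between the graphs at $e_1$ has nonzero derivative in $\theta$. The implicit function theorem gives a smooth $\Theta(\kappa)$ for which they meet. They then form one orbit, whose graph is $S(\cdot,\kappa)$.

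The differential identity in the lemma expresses invariance of this graph. At $\kappa=0$ we have $S>0$ and $\partial_eS<0$ on the closed interval, and $\xi(S)-e$ is positive inside with simple zeros at the ends. These properties persist for small $\kappa$. The identity then gives $S\le\varphi_\Theta(e)$. ∎
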